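\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}_{d,\theta}}
\newcommand{\cK}{\mathcal{K}_{d,\vartheta}}

\title{Efficient entropy estimation via $k$-nearest neighbour distances\\ under minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berrett, Samworth and Yuan showed that a weighted Kozachenko--Leonenko estimator of the entropy of a density on $\R^d$ is efficient over classes with $\alpha>d$ moments and smoothness $\beta>d/2$. The smoothness requirement was later lowered to $\beta>d/4$ when $d\le3$. We prove that the same estimator is efficient for $\beta>d/4$ in every dimension. This cannot be improved: no estimator is efficient over all of these classes when $\beta\le d/4$ or $\alpha\le d$. We also find the admissible range for the number of neighbours, apart from a sub-polynomial factor at its upper end, and the exponent of the minimax risk for all $\alpha$, $\beta$ and $d$. The main step is an expansion of the bias to twice the order that the smoothness of the density would suggest.
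\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be a random sample from a density $f$ on $\R^d$. We consider estimation of the differential entropy $H(f):=-\int f\log f$, a problem with many uses in testing and signal processing \citep{Beirlant}. The benchmark is the oracle $H_n^*:=-n^{-1}\sum_{i}\log f(X_i)$. Its mean squared error is $V(f)/n$, where $V(f):=\Var_f\log f(X_1)$, and this is the local asymptotic minimax bound \citep[Theorem~8]{BSY}. We call $\tilde H_n$ \emph{efficient} over a class if $n\E_f(\tilde H_n-H_n^*)^2\to0$ uniformly over that class.

Write $\rho_{(j),i}$ for the distance from $X_i$ to its $j$th nearest neighbour among the other observations, $V_d$ for the volume of the unit ball and $\Psi$ for the digamma function. With $\xi_{(j),i}:=e^{-\Psi(j)}V_d(n-1)\rho_{(j),i}^d$, the estimator of \citet{KL} and its weighted version are
\[
\hat H_n^{(j)}:=\frac1n\sum_{i=1}^n\log\xi_{(j),i},\qquad \hat H_n^w:=\sum_{j=1}^kw_j\hat H_n^{(j)}.
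\]
\citet{BSY} proved that, for suitable weights, $\hat H_n^w$ is efficient over classes $\cF$ of densities, possibly of unbounded support, with a moment of order $\alpha>d$ and relative H\"older smoothness $\beta>d/2$. Their result needs $k/\log^5n\to\infty$ and several upper bounds on $k$. Independently, \citet{DF} obtained a central limit theorem, with a larger variance, for an extrapolated estimator with $k=1$; they too need smoothness above $d/2$. \citet{BS} extended the efficiency theory to general functionals and to wider classes of densities. Through a sharper bias bound valid for $\beta\le1$, they also showed that $\beta>d/4$ suffices when $d\le3$. As far as we know, $\beta>d/2$ has remained the best condition for $d\geq4$.

For densities bounded away from zero on a compact support, the threshold is $d/4$ \citep{BR,BM,Laurent}, and it is attained by estimators designed for the purpose. The entropy is not a smooth functional once $f$ may approach zero, and \citet{BSY} pointed out that very different behaviour may then occur. Over ordinary H\"older and Lipschitz balls it does: the minimax rate is slower \citep{HJWW}, and nearest neighbour methods nearly attain it for smoothness up to two \citep{JGH}; see also \citet{ZL}.

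We show that over $\cF$ the threshold is $d/4$ in every dimension, and that the weighted Kozachenko--Leonenko estimator reaches it without modification. More precisely:
\begin{itemize}
\item $\hat H_n^w$ is efficient whenever $\alpha>d$ and $\beta>d/4$ (Theorem~\ref{T:main}). If either inequality fails, even with equality, then no estimator is efficient, provided the remaining parameters of the class are not too small (Theorem~\ref{T:lower}).
\item With suitable weights, $k$ may diverge arbitrarily slowly and may be as large as $n^\tau$ for any $\tau<\min\{1-d/(4\beta),(\alpha-d)/(2\alpha)\}$. Neither end of this range can be extended (Theorem~\ref{T:k}).
\item For all $\alpha,\beta>0$, the minimax root mean squared error is $n^{-\varsigma+o(1)}$, where $\varsigma$ is the least of $1/2$, $4\beta/(4\beta+d)$ and $\alpha/(\alpha+d)$ (Theorem~\ref{T:rate}).
\end{itemize}

Section~\ref{S:main} contains the efficiency results, and Section~\ref{S:bv} the bias and variance bounds behind them. Lower bounds and minimax rates are in Section~\ref{S:lower}. Proofs occupy Section~\ref{S:proofs}, with auxiliary results in the Appendix.

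We end with some notation. We write $B_x(r)$ for the open Euclidean ball, $\|\cdot\|$ for the Euclidean norm of an array, and $X$ for a random vector with density $f$. Throughout, $m:=\lceil\beta\rceil-1$, and $g^{(t)}$ is the array of $t$th derivatives of $g$. We set
\[
[g]_B:=\sup_{y,z\in B,\ y\ne z}\frac{\|g^{(m)}(y)-g^{(m)}(z)\|}{\|y-z\|^{\beta-m}},
\]
and let $\|g\|_{C^\beta}$ be the maximum of this seminorm and of $\sup\|g^{(t)}\|$, $0\le t\le m$, over the domain of $g$. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on fixed parameters, but not on $n$, $k$, $w$ or $f$.

\section{Main results}\label{S:main}

We first recall the classes of \citet{BSY}. Let $\theta=(\alpha,\beta,\nu,\gamma,a)$, where $\alpha,\beta,\nu,\gamma>0$ and $a:(0,\infty)\to[1,\infty)$ is decreasing, with $a(\delta)=o(\delta^{-\epsilon})$ as $\delta\searrow0$ for all $\epsilon>0$. Put $r_a(x):=\{8d^{1/2}a(f(x))\}^{-1/(\beta\wedge1)}$. Then $\cF$ consists of the $m$ times differentiable densities with $\E\|X\|^\alpha\le\nu$ and $\|f\|_\infty\le\gamma$ such that, whenever $f(x)>0$,
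\begin{equation}\label{E:F}
\max_{1\le t\le m}\frac{\|f^{(t)}(x)\|}{f(x)}\le a(f(x)),\qquad
\sup_{0<\|y-x\|\le r_a(x)}\frac{\|f^{(m)}(y)-f^{(m)}(x)\|}{f(x)\|y-x\|^{\beta-m}}\le a(f(x)).
\end{equation}
Gaussian and multivariate $t$ densities are examples.

Our upper bounds hold on larger classes, modelled on those of \citet{BS}. Call a ball $B$ of radius $r\le1$ \emph{regular} if $f$ is $m$ times differentiable on $B$, if $f_B:=\inf_Bf>0$, and if
\[
\sup_Bf\le2f_B,\qquad \max_{1\le t\le m}r^t\sup_B\|f^{(t)}\|\le f_B,\qquad r^\beta[f]_B\le f_B.
\]
Let $\ell(x)$ be the radius of the largest regular ball centred at $x$, or zero if there is none. A ball inside a regular ball is regular, so $\ell$ is $1$-Lipschitz. The quantity $p(x):=V_df(x)\ell(x)^d$ is within a factor of two of the probability of $B_x(\ell(x))$. For $\vartheta=(\alpha,\beta,\lambda,C)$ with $\alpha,\beta,C>0$ and $\lambda\in(0,1)$, define
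\[
\cK:=\bigl\{f:\ \E_f\{\|X\|^\alpha+f(X)^\alpha+p(X)^{-\lambda}\}\le C\bigr\}.
\]
By Lemma~\ref{L:classes} below, $\cF\subseteq\cK$ for any $\lambda<\alpha/(\alpha+d)$ and large enough $C$.

Next, fix $C_w\geq1$. For an integer $L\ge0$, let $\mathcal W_L^{(k)}$ be the set of $w\in\R^k$ with $\|w\|_1\le C_w$, with $w_j=0$ for $j<\lfloor k/d\rfloor$, and with
\[
\sum_{j=1}^kw_j=1,\qquad\sum_{j=1}^kw_j\frac{\Gamma(j+2l/d)}{\Gamma(j)}=0\quad(l=1,\ldots,L).
\]
The weights of \citet{BSY} have $L=\lfloor d/4\rfloor$. Their argument shows that $\mathcal W^{(k)}_L\neq\emptyset$ for any $L\le d-1$ when $k$ and $C_w$ are large: restricted to $j=\lfloor tk/d\rfloor$, $t=1,\ldots,L+1$, and rescaled, the equations converge to an invertible Vandermonde system.

\begin{thm}\label{T:main}
Fix $d\in\mathbb N$, $L\ge\lfloor d/4\rfloor$ and $\vartheta$ with $\beta>d/4$ and $\lambda>1/2$. Let $k_0^*\le k_1^*$ be sequences of integers with $k_0^*\to\infty$, with $k_1^*=o(n^{1-d/(4L+4)})$, and with $k_1^*=O(n^\tau)$ for some $\tau<\min\{1-d/(4\beta),\,1-1/(2\lambda)\}$. Then
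\begin{equation}\label{E:eff}
\sup_{k_0^*\le k\le k_1^*}\ \sup_{w\in\mathcal W_L^{(k)}}\ \sup_{f\in\cK}n\E_f(\hat H_n^w-H_n^*)^2\to0,
\end{equation}
and $n\E_f\{\hat H_n^w-H(f)\}^2-V(f)\to0$ with the same uniformity. In particular, these conclusions hold with $\cF$ in place of $\cK$ whenever $\alpha>d$, $\beta>d/4$ and
\[
\tau<\tau^*:=\min\Bigl(1-\frac d{4\beta},\ \frac{\alpha-d}{2\alpha}\Bigr).
\]
\end{thm}

This contains Theorem~1 of \citet{BSY}. Besides halving the smoothness, it removes their conditions $k_0^*/\log^5n\to\infty$, $\tau<2\alpha/(5\alpha+3d)$ and $\tau<4(\beta\wedge1)/\{4(\beta\wedge1)+3d\}$. The condition involving $L$ is redundant if $L\ge\lceil d/2\rceil-1$. The choice $k=\lceil\log n\rceil$ is always allowed, so neither $\alpha$ nor $\beta$ need be known.

The confidence intervals of \citet{BSY} therefore remain valid in the wider range. Let $\hat V_n^w$ be the positive part of $n^{-1}\sum_{i}\sum_jw_j\log^2\xi_{(j),i}-(\hat H_n^w)^2$.

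\begin{thm}\label{T:clt}
Assume the conditions of Theorem~\ref{T:main} and fix $v_0>0$. Then the Kolmogorov distance between the law of $n^{1/2}\{\hat H_n^w-H(f)\}/(\hat V_n^w)^{1/2}$ and $N(0,1)$ tends to zero, uniformly over $k$ and $w$ as in \eqref{E:eff} and over $f\in\cK$ with $V(f)\ge v_0$.
\end{thm}

The restriction on $V(f)$ is unnecessary on $\cF$, where $\inf V(f)>0$ by a lemma in the supplement to \citet{BSY}.

\section{Bias and variance of Kozachenko--Leonenko estimators}\label{S:bv}

\subsection{Bias}

Previous expansions, valid for general $\beta$, have a remainder of order at least $(k/n)^{\beta/d}$. We double this exponent.

\begin{lemma}\label{L:bias}
Fix $d$, $\vartheta$ and $0<\kappa<\min(2\beta/d,\lambda)$. There are coefficients $c_l=c_l(f)$, bounded over $\cK$, such that for $f\in\cK$, $n\ge4$ and $1\le k\le n/2$,
\[
\biggl|\E_f\hat H_n^{(k)}-H(f)-\sum_{1\le l<\kappa d/2}c_l\,\frac{\Gamma(k+2l/d)\Gamma(n)}{\Gamma(k)\Gamma(n+2l/d)}\biggr|\lesssim\Bigl(\frac kn\Bigr)^{\kappa}.
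\]
\end{lemma}

The gain comes from integrating over the location of the observation. A first sign of it is the remark of \citet{DF} that the leading bias coefficient, usually written in terms of $\Delta f$, involves only $\nabla f$ after an integration by parts. For higher-order terms, the obstacle is that the nearest neighbour radius depends on $f$ nonlinearly and varies with the location.

The following deterministic result deals with this. Let $Z$ be uniform on $B_0(1)$, and put $Ag(x,r):=\E g(x+rZ)$ for $r\in\R$. If $g$ is continuous and bounded between positive constants, let $R_g(x,t)>0$ be the unique solution of
\[
R^dAg(x,tR)=1.
\]
For $t>0$, the ball about $x$ of radius $tR_g(x,t)$ has $g$-measure $V_dt^d$.

\begin{prop}\label{P:local}
Let $g:\R^d\to[1/2,2]$ satisfy $\|g\|_{C^\beta}<\infty$. Let $\chi$ be smooth and supported in $B_0(1)$, let $\Phi$ be smooth on $(0,\infty)^2$, and set
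\[
F(t):=\int\chi(x)\,\Phi\bigl(g(x),R_g(x,t)\bigr)\,dx.
\]
For every $\sigma\in(0,2\beta)$ there are $c_0,c_1,\ldots$ and $C'$ such that
\[
\Bigl|F(t)-\sum_{0\le l<\sigma/2}c_lt^{2l}\Bigr|\le C'|t|^\sigma\qquad(|t|\le1).
\]
Both $C'$ and the $|c_l|$ are bounded in terms of $d,\beta,\sigma,\Phi$ and upper bounds for $\|g\|_{C^\beta}$ and the derivatives of $\chi$.
\end{prop}

The proof differentiates $F$ along a family of mollifications of $g$, in the manner of paradifferential calculus \citep{Bony}. It rests on the fact that the radius $tR_g$ has one more derivative than $g$.

\subsection{Discussion of conditions}

\begin{lemma}\label{L:classes}
(i) If $f\in\cF$ and $f(x)>0$, then $\ell(x)\ge\{16d^{1/2}a(f(x)/2)\}^{-1/(\beta\wedge1)}$. For each $\lambda<\alpha/(\alpha+d)$ there is $C$ such that $\cF\subseteq\mathcal K_{d,(\alpha,\beta,\lambda,C)}$.

(ii) Conversely, \eqref{E:F} holds at every $x$ with $\ell(x)^{-\beta}\le a(f(x))$.
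\end{lemma}

The one-sample classes of \citet{BS} require bounds on $\|f\|_\infty$, on $\E\|X\|^\alpha$ and on $\E[\{M(X)^d/f(X)\}^\lambda]$. Here $M(x)$ is the infimum of those $M\geq1$ for which $\|f^{(t)}(x)\|\le M^tf(x)$ for $t\le m$ and $[f]_{B_x(1/M)}\le M^\beta f(x)$. Taylor's theorem gives $\ell\gtrsim1/M$, so these classes too are contained in ours, with the same $\beta$ and $\lambda$.

Negative results require the class to be reasonably rich, since $\cF$ can be empty. We say that $\theta$ is \emph{large} if
\[
\nu\ge A_0,\qquad\gamma\ge A_0,\qquad a(\delta)\ge A_0\log^{A_0}(e+1/\delta)\quad\text{for all }\delta>0,
\]
where $A_0=A_0(d,\alpha,\beta)$ is a constant fixed in Section~\ref{S:test}.

\subsection{Asymptotic variance}

\begin{lemma}\label{L:var}
Fix $d$, $\vartheta$, $\kappa\in(0,\lambda)$, $\epsilon>0$ and a sequence $k_0^*\to\infty$. Uniformly over $k_0^*\le k\le n^{1-\epsilon}$ and $f\in\cK$,
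\[
\Var_f(\hat H_n^{(k)}-H_n^*)=o(1/n)+O\{(k/n)^{2\kappa}\}\quad\text{and}\quad\E_f\log^2\{\xi_{(k),1}f(X_1)\}\to0.
\]
\end{lemma}

The Efron--Stein inequality has been used to obtain $O(1/n)$ variance bounds for fixed $k$ \citep{BD,JGH}. We apply it to the difference from the oracle, and show that adding one observation changes the sum of the other terms by an asymptotically constant amount.

\subsection{Fixed $k$ and large $k$}

For $k=1$, the variance is inflated \citep{DF}, and \citet{BSY} gave evidence that the same is true for other fixed $k$. The next result confirms that fixed $k$ is inefficient, whatever the weights. It also shows that the exponent in Lemma~\ref{L:bias} is sharp.

\begin{thm}\label{T:k}
Let $\theta$ be large.

(i) There is $f\in\cF$ such that $\liminf_n\inf_{w\in\mathcal W_0^{(k)}}n\Var_f(\hat H_n^w-H_n^*)>0$ for each fixed $k$.

(ii) Fix $\epsilon>0$. For large $n$, all $k\in[n^\epsilon,n^{1-\epsilon}]$ and all $w\in\mathcal W_0^{(k)}$,
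\[
\sup_{f\in\cF}|\E_f\hat H_n^w-H(f)|\gtrsim(k/n)^{\min\{2\beta/d,\ \alpha/(\alpha+d)\}}.
\]
\end{thm}

Thus, when $\alpha>d$, $\beta>d/4$ and $k\le n^{1-\epsilon}$, efficiency over $\cF$ requires $k\to\infty$ and $k=o(n^{\tau^*})$. For $L\geq\lceil d/2\rceil-1$, the only sequences left undecided are those within a factor $n^{o(1)}$ of $n^{\tau^*}$.

\section{Lower bounds}\label{S:lower}

Define the minimax excess risk
\[
\mathcal E_n:=\inf_{\tilde H_n}\sup_{f\in\cF}\bigl[\E_f\{\tilde H_n-H(f)\}^2-V(f)/n\bigr],
\]
where the infimum is over all estimators. If an efficient estimator exists, then $\limsup n\mathcal E_n\le0$.

\begin{thm}\label{T:lower}
Let $\theta$ be large. For all sufficiently large $n$:

(i) if $\beta\le d/4$, then $\mathcal E_n\gtrsim n^{-8\beta/(4\beta+d)}$;

(ii) if $\alpha\le d$, then $\mathcal E_n\gtrsim n^{-2\alpha/(\alpha+d)}\log^2n$.

\noindent Consequently, an efficient estimator over $\cF$ exists if and only if $\alpha>d$ and $\beta>d/4$.
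\end{thm}

Part (i) uses the hypercube construction of \citet{BM}, arranged so that it also covers $\beta=d/4$, where only the constant in the risk is at stake. Part (ii) is a reduction to the discrete problem solved by \citet{WY}; compare \citet{HJWW}.

\begin{thm}\label{T:rate}
Let $\theta$ be large, and let $\varsigma:=\min\{1/2,\ 4\beta/(4\beta+d),\ \alpha/(\alpha+d)\}$. Then
\[
\inf_{\tilde H_n}\sup_{f\in\cF}\E_f\{\tilde H_n-H(f)\}^2=n^{-2\varsigma+o(1)}.
\]
If $2\beta/d\ge\min\{1/2,\alpha/(\alpha+d)\}$, this rate is attained by $\hat H_n^w$ with $k=\lceil\log n\rceil$ and $L\geq\lfloor d/4\rfloor$.
\end{thm}

In the remaining case we use a different estimator. We do not determine the $n^{o(1)}$ factor.

\section{Proofs of main results}\label{S:proofs}

\subsection{Proof of Proposition~\ref{P:local}}

Let $\Omega$ be uniform on the unit sphere, and put $Sv(x,r):=\E v(x+r\Omega)$ and $\vec Sv(x,r):=\E\{\Omega\,v(x+r\Omega)\}$. For smooth $v$, the divergence theorem gives
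\begin{equation}\label{E:div}
r\,\partial_rAv=d(Sv-Av),\qquad r\,\nabla_xAv=d\,\vec Sv.
\end{equation}
In particular, $\partial_R\{R^dAv(x,tR)\}=dR^{d-1}Sv(x,tR)$.

\emph{Step 1: mollification.} Let $\varphi$ have a radial, smooth, compactly supported Fourier transform that equals $1$ near the origin. Put $\varphi_\delta:=\delta^{-d}\varphi(\cdot/\delta)$ and $v=v_\delta:=g*\varphi_\delta$. Fix an integer $N\ge\beta/2$. The Fourier transform of $\delta\partial_\delta\varphi_\delta$ vanishes near the origin, so
\[
\dot v:=\delta\partial_\delta v=\delta^{2N}\Delta^NW,\qquad W:=g*\eta_\delta,
\]
where $\eta$ is a Schwartz function whose moments all vanish. Write $\omega_q:=\delta^{-(q-\beta)_+}$ for $\delta\le1$, and note that $\omega_q\omega_{q'}\le\omega_{q+q'}$ and $\omega_q\le\delta^{-q}$. Subtracting the Taylor polynomial of $g$ inside the convolutions gives
\begin{equation}\label{E:moll}
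\|v-g\|_\infty\lesssim\delta^\beta,\qquad\|v^{(q)}\|_\infty\lesssim\omega_q,\qquad\|W^{(q)}\|_\infty\lesssim\delta^{\beta-q}\qquad(q\ge0).
\end{equation}
Choose $\delta_0\in(0,1]$ so that $1/3\le v\le3$ for $\delta\le\delta_0$.

Let $D^q$ denote the array of $q$th derivatives in $(x,t)\in\R^d\times[-1,1]$. For a function $u$ that depends on $\delta\le\delta_0$ and perhaps on $z$ with $\|z\|\le1$, write $u\in\mathcal S_j$ if $\|D^qu\|_\infty\lesssim\omega_{j+q}$ for each $q\geq0$, uniformly in $\delta$ and $z$. Products of elements of $\mathcal S_0$ and $\mathcal S_j$ lie in $\mathcal S_j$, and differentiation maps $\mathcal S_j$ into $\mathcal S_{j+1}$. By the chain rule, a smooth function of elements of $\mathcal S_0$ lies in $\mathcal S_0$, provided their values stay in a compact subset of its domain.

\emph{Step 2: the radius.} By the implicit function theorem, $R:=R_v(x,t)\in[1/3,3]$ is smooth in $(x,t,\delta)$, and it is even in $t$. Let $r:=tR$ and $T_z(x,t):=x+r(x,t)z$. From now on $Av$, $Sv$ and $\vec Sv$ are evaluated at $(x,r(x,t))$, so that they are averages of $v\circ T_z$ over $z$. Differentiating $r^dAv=t^d$ and using \eqref{E:div}, we obtain
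\begin{equation}\label{E:r}
R=(Av)^{-1/d},\qquad\partial_tr=\frac{R^{1-d}}{Sv},\qquad\nabla_xr=-\frac{\vec Sv}{Sv}.
\end{equation}
No derivative of $v$ appears on the right-hand sides.

We claim that $\|D^ir\|_\infty\lesssim\omega_{i-1}$ for all $i\ge1$. Suppose this holds for $1\le i\le q$, which is vacuous when $q=0$. By Fa\`a di Bruno's formula, for any smooth $u$ on $\R^d$,
\begin{equation}\label{E:faa}
\|D^i(u\circ T_z)\|_\infty\lesssim\sum_{j=0}^i\|u^{(j)}\|_\infty\,\omega_{i-j}\qquad(0\le i\le q).
\end{equation}
Taking $u=v$, we see that the derivatives of order $i\le q$ of $Av$, $Sv$ and $\vec Sv$ are $O(\omega_i)$. By \eqref{E:r}, the same holds for $R$, $\partial_tr$ and $\nabla_xr$, and this proves the claim for $q+1$. Hence $R$, $Sv$ and $\nabla_xr$ belong to $\mathcal S_0$. Moreover, \eqref{E:moll} and \eqref{E:faa} give
\begin{equation}\label{E:W}
\|D^q(W\circ T_z)\|_\infty\lesssim\delta^{\beta-q}\qquad(q\geq0).
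\end{equation}

\emph{Step 3: integration by parts.} For $\|z\|\le1$, \eqref{E:r} yields
\[
1+z^T\nabla_xr=\frac{\E\{(1-z^T\Omega)\,v(x+r\Omega)\}}{Sv}\ge\frac19.
\]
The matrix $G:=(I+\nabla_xr\,z^T)^{-1}=I-\nabla_xr\,z^T/(1+z^T\nabla_xr)$ therefore has entries in $\mathcal S_0$. For smooth $\psi$, we have $(\nabla\psi)\circ T_z=G\,\nabla_x(\psi\circ T_z)$. So if $u\in\mathcal S_j$ vanishes for $\|x\|\geq1$, then
\[
\int u\,\{(\partial_i\psi)\circ T_z\}\,dx=\int\tilde u\,(\psi\circ T_z)\,dx,\qquad\tilde u:=-\sum_{l=1}^d\partial_l(G_{il}u)\in\mathcal S_{j+1}.
\]
Applying this $2N$ times, we find that for any $u\in\mathcal S_0$ vanishing for $\|x\|\geq1$,
\[
\int u\,(\dot v\circ T_z)\,dx=\delta^{2N}\int u^*\,(W\circ T_z)\,dx,
\]
where $u^*\in\mathcal S_{2N}$ also vanishes for $\|x\|\geq1$. Since $2N\ge\beta$, we have $|\partial_t^qu^*|\lesssim\delta^{\beta-2N-q}$. With \eqref{E:W}, this gives
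\begin{equation}\label{E:key}
\Bigl|\partial_t^q\int u\,(\dot v\circ T_z)\,dx\Bigr|\lesssim\delta^{2\beta-q}\qquad(q\ge0).
\end{equation}

\emph{Step 4: conclusion.} Let $F_\delta(t):=\int\chi\,\Phi(v,R)\,dx$ and $J_\delta:=\delta\partial_\delta F_\delta$. Differentiating $R^dAv(x,tR)=1$ in $\delta$ gives $\delta\partial_\delta R=-R\,\E(\dot v\circ T_Z)/(d\,Sv)$. Hence
\[
J_\delta(t)=\int\chi\,\partial_1\Phi(v,R)\,(\dot v\circ T_0)\,dx-\E\int\frac{\chi\,R\,\partial_2\Phi(v,R)}{d\,Sv}\,(\dot v\circ T_Z)\,dx.
\]
By \eqref{E:key}, $|J_\delta^{(q)}(t)|\lesssim\delta^{2\beta-q}$ for every $q\ge0$. With $q:=\lceil\sigma\rceil-1$, it follows that
\[
\Bigl|J_\delta(t)-\sum_{i=0}^qJ_\delta^{(i)}(0)\frac{t^i}{i!}\Bigr|\lesssim\delta^{2\beta}\min\bigl\{(|t|/\delta)^q,(|t|/\delta)^{q+1}\bigr\}\le|t|^\sigma\delta^{2\beta-\sigma}.
\]
The odd coefficients vanish because $J_\delta$ is even. As $\sigma<2\beta$, the coefficients and the remainder are integrable against $d\delta/\delta$ on $(0,\delta_0]$. Finally, $v\to g$ and $R_v\to R_g$ uniformly as $\delta\searrow0$, so
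\[
F=F_{\delta_0}-\int_0^{\delta_0}J_\delta\,\frac{d\delta}\delta.
\]
The function $F_{\delta_0}$ is even and has bounded derivatives of all orders, and the result follows. \qed

\subsection{Proof of Lemma~\ref{L:bias}}

We start from the representation used by \citet{BSY}. Let $h_x(r):=\int_{B_x(r)}f$ and $h_x^{-1}(s):=\inf\{r:h_x(r)\ge s\}$, and put
\[
\Lambda(x,s):=\log\{V_df(x)h_x^{-1}(s)^d/s\}.
\]
The variable $U_i:=h_{X_i}(\rho_{(k),i})$ has the $\mathrm{Beta}(k,n-k)$ distribution and is independent of $X_i$. Almost surely,
\begin{equation}\label{E:Y}
Y_i:=\log\{\xi_{(k),i}f(X_i)\}=\log\{(n-1)U_i\}-\Psi(k)+\Lambda(X_i,U_i).
\end{equation}
Thus, with $b(s):=\E\Lambda(X,s)$,
\begin{equation}\label{E:b}
\E\hat H_n^{(k)}-H(f)=\E b(U_1)+\log(n-1)-\Psi(n)=\E b(U_1)+O(1/n).
\end{equation}

We need a crude bound on $\Lambda$. By Markov's and H\"older's inequalities respectively,
\[
h_x^{-1}(s)\le\|x\|+\{C/(1-s)\}^{1/\alpha},\qquad s^{1+\alpha}\le C\{V_dh_x^{-1}(s)^d\}^\alpha.
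\]
Also $p\le V_df$, so $\E f(X)^{-\lambda}\lesssim1$. All moments of $|\log f(X)|$ and $\log(1+\|X\|)$ are therefore bounded over $\cK$, and for each $q\geq1$,
\begin{equation}\label{E:crude}
\{\E|\Lambda(X,s)|^q\}^{1/q}\lesssim1+\log\frac1{s(1-s)}.
\end{equation}

Next we localise. The open set $\mathcal U:=\{\ell>0\}$ has probability one. Let $\chi_0\geq0$ be smooth, supported in $B_0(1/4)$ and equal to $1$ on $B_0(1/8)$. For $x\in\mathcal U$, let
\[
\Xi(x):=\int_{\mathcal U}\ell(y)^{-d}\chi_0\Bigl(\frac{x-y}{\ell(y)}\Bigr)\,dy.
\]
Since $\ell$ is $1$-Lipschitz, the integrand vanishes unless $\|x-y\|\le\ell(x)/3$, and it equals $\ell(y)^{-d}$ when $\|x-y\|<\ell(x)/9$. Hence $\Xi\asymp1$ and $\|\Xi^{(q)}\|\lesssim\ell^{-q}$. The functions $\chi_y(u):=\chi_0(u)/\Xi(y+\ell(y)u)$ thus have derivatives bounded uniformly in $y$ and $f$. By Fubini's theorem,
\[
b(s)=\int_{\mathcal U}f(y)b_y(s)\,dy,\qquad b_y(s):=\int\chi_y(u)\frac{f(y+\ell(y)u)}{f(y)}\Lambda(y+\ell(y)u,s)\,du.
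\]

Let $\zeta:\R^d\to[0,1]$ be smooth, equal to $1$ on $B_0(1/2)$ and supported in $B_0(3/4)$. Put $g(u):=1+\zeta(u)\{f(y+\ell(y)u)/f(y)-1\}$. As $B_y(\ell(y))$ is regular, $1/2\le g\le2$ and $\|g\|_{C^\beta}\lesssim1$. Suppose that $t:=\{s/p(y)\}^{1/d}\le1/8$, and let $x=y+\ell(y)u$ with $\|u\|\le1/4$. Then $B_u(tR_g(u,t))\subseteq B_0(1/2)$, so that $h_x^{-1}(s)=\ell(y)tR_g(u,t)$ and
\[
b_y(s)=\int\chi_y(u)\,g(u)\log\{g(u)R_g(u,t)^d\}\,du.
\]
This integral vanishes at $t=0$. Proposition~\ref{P:local}, with $\sigma=\kappa d$, gives
\begin{equation}\label{E:by}
\Bigl|b_y(s)-\sum_{1\le l<\kappa d/2}c_l(y)\{s/p(y)\}^{2l/d}\Bigr|\lesssim\{s/p(y)\}^\kappa\qquad\text{if }p(y)\ge8^ds.
\end{equation}
The $c_l(y)$ are bounded, and they are measurable because they are successive pointwise limits of measurable functions.

If $p(y)<8^ds$, then the sum in \eqref{E:by} is itself $O(\{s/p(y)\}^\kappa)$. Moreover $p(x)\le2(5/4)^dp(y)$ for $x\in B_y(\ell(y)/4)$. By Fubini's theorem, H\"older's inequality, \eqref{E:crude} and the bound $\Pp\{p(X)\le s\}\le Cs^\lambda$,
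\[
\int_{\{p(y)<8^ds\}}f(y)|b_y(s)|\,dy\le\E\bigl[|\Lambda(X,s)|\,\ind\{p(X)\le2\cdot10^ds\}\bigr]\lesssim s^\kappa\Bigl(1+\log\frac1{1-s}\Bigr).
\]
Now set $c_l:=\E\{c_l(X)p(X)^{-2l/d}\}$, which is bounded since $2l/d<\lambda$. We have shown that, for all $s\in(0,1)$,
\[
\Bigl|b(s)-\sum_{1\le l<\kappa d/2}c_ls^{2l/d}\Bigr|\lesssim s^\kappa\Bigl(1+\log\frac1{1-s}\Bigr).
\]
Substitute $s=U_1$ and take expectations. The ratio of gamma functions in the lemma is $\E U_1^{2l/d}$. The right-hand side has expectation $O\{(k/n)^\kappa\}$, by Cauchy--Schwarz and the bounds $\E U_1^2\le2k^2/n^2$ and $\E(1-U_1)^{-1}\le3$. The result follows from \eqref{E:b}. \qed

\subsection{Proof of Lemma~\ref{L:var}}

It suffices to consider arbitrary sequences $k=k_n$ and $f=f_n$ in the stated ranges.

\emph{Truncation.} Let $s_n:=k\log^2n/n$ and $\mathcal X_n:=\{x:p(x)\ge s_n\log n\}$. For $x\in\mathcal X_n$, the radius $r_n(x):=\{2s_n/(V_df(x))\}^{1/d}$ is at most $\ell(x)(2/\log n)^{1/d}$. Therefore, uniformly over $x\in\mathcal X_n$,
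\begin{equation}\label{E:flat}
f=f(x)\{1+o(1)\}\ \text{ on }B_x(r_n(x)),\qquad\text{and}\qquad h_x^{-1}(s_n)<r_n(x).
\end{equation}
Define
\[
\phi_x(s):=\ind\{x\in\mathcal X_n\}\log\{e^{-\Psi(k)}(n-1)V_df(x)h_x^{-1}(s\wedge s_n)^d\}.
\]
By \eqref{E:flat}, $h_x(r)\sim V_df(x)r^d$ and $h_x'(r)\sim dV_df(x)r^{d-1}$ for $r<r_n(x)$. Hence, uniformly over $x\in\mathcal X_n$ and $s\in(0,s_n)$,
\begin{equation}\label{E:phi}
\phi_x(s)=\log(ns/k)+o(1),\qquad s\phi_x'(s)=1+o(1).
\end{equation}
In particular $\E\phi_{X_1}(U_1)^2\to0$, because $k\to\infty$.

Let $Y_i':=Y_i-\phi_{X_i}(U_i)$. By \eqref{E:Y} and \eqref{E:crude}, each $L^q$ norm of $Y_i'$ is $O(\log n)$. Also $Y_i'=0$ unless $X_i\notin\mathcal X_n$ or $U_i>s_n$. The first of these events has probability $O\{(k\log^3n/n)^\lambda\}$, and is independent across $i$. The second has probability smaller than any power of $1/n$, by Chernoff's bound. Since $k/n\le n^{-\epsilon}$, H\"older's inequality gives $\E Y_1'^2\to0$ and $\E|Y_1'Y_2'|\lesssim(k/n)^{2\kappa}$. This proves the second assertion, and shows that
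\[
\E\Bigl(\frac1n\sum_{i=1}^nY_i'\Bigr)^2=o(1/n)+O\{(k/n)^{2\kappa}\}.
\]
As $\hat H_n^{(k)}-H_n^*=n^{-1}\sum_iY_i$, it remains to prove that $T:=\sum_i\phi_{X_i}(U_i)$ has variance $o(n)$.

\emph{Adding a point.} For $i<n$, let $U_i^-\le U_i^+$ be the $(k-1)$th and $k$th smallest of the values $h_{X_i}(\|X_j-X_i\|)$ with $j\le n-1$ and $j\ne i$. Let $S_i:=h_{X_i}(\|X_n-X_i\|)$, which is uniform and independent of $X_1,\ldots,X_{n-1}$. Then $U_i$ is the median of $U_i^-$, $S_i$ and $U_i^+$. Put
\[
D_i:=\phi_{X_i}(U_i^+)-\phi_{X_i}(U_i)\geq0,\qquad D:=\sum_{i<n}D_i.
\]
The variable $T':=\sum_{i<n}\phi_{X_i}(U_i^+)-1$ does not depend on $X_n$. By symmetry and the Efron--Stein inequality \citep[Theorem~3.1]{BLM},
\[
\Var T\le n\E(T-T')^2=n\E\{\phi_{X_n}(U_n)-(D-1)\}^2.
\]
It is therefore enough to show that $\E D\to1$ and $\limsup\E D^2\le1$.

The pair $(U_1,U_1^+)$ is independent of $X_1$, and $\E\log(U_1^+/U_1)=\Psi(n)-\Psi(n-1)=1/(n-1)$. The event $U_1^+>s_n$ is negligible as above, so \eqref{E:phi} gives $\E D\to1$.

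For the second moment, let $G_i:=k\log(U_i^+/U_i^-)$. By \eqref{E:phi},
\[
D_i\le\{1+o(1)\}\,k^{-1}G_i\,\ind\{X_i\in\mathcal X_n,\ S_i\le U_i^+\wedge s_n\}.
\]
The variable $(k-1)G_i/k$ is standard exponential and independent of $U_i^+$. Hence $n\E D_1^2=O(1/k)$.

To bound $\E D_1D_2$, condition on $(X_1,X_2,X_n)=(x_1,x_2,y)$, where $x_i\in\mathcal X_n$ and $S_i\le s_n$ for $i=1,2$. Write $x_i=y+\{k/(nV_df(y))\}^{1/d}z_i$. By \eqref{E:flat}, uniformly over such triples,
\[
f(x_i)\,dx_i=\{1+o(1)\}\frac k{nV_d}\,dz_i,\qquad S_i=\{1+o(1)\}\frac kn\|z_i\|^d.
\]
Let $e_n(y,z_1,z_2)$ be the conditional expectation of $G_1G_2\ind\{S_1\le U_1^+,S_2\le U_2^+\}$ for such triples, and zero for all others. Then
\begin{equation}\label{E:cross}
n^2\E D_1D_2\le\frac{1+o(1)}{V_d^2}\iiint f(y)\,e_n(y,z_1,z_2)\,dy\,dz_1\,dz_2.
\end{equation}
Let $W_{i,j}$ be the $j$th smallest of the $n-3$ independent uniform variables $h_{x_i}(\|X_l-x_i\|)$, $3\le l\le n-1$. Then $W_{i,k-2}\le U_i^-\le U_i^+\le W_{i,k}$. So $G_i$ and $nU_i^+/k$ have bounded conditional moments of every order, and $nU_i^+/k\to1$ in probability. By Cauchy--Schwarz and Markov's inequality,
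\[
e_n\lesssim(1+\|z_1\|+\|z_2\|)^{-3d},
\]
which is integrable over $\R^{2d}$. Moreover $\sup_ye_n\to0$ if $\max_i\|z_i\|>1$.

Now fix $z_1,z_2$ in the unit ball with $\|z_1-z_2\|\notin\{0,1\}$, and take any sequence $y=y_n$ giving triples as above. By \eqref{E:flat}, $h_{x_i}(\|x_1-x_2\|)\sim(k/n)\|z_1-z_2\|^d$. Let $j:=k-2$ if $\|z_1-z_2\|<1$, and $j:=k-1$ otherwise. With probability tending to one, $(U_i^-,U_i^+)=(W_{i,j},W_{i,j+1})$ for $i=1,2$. Therefore $G_i-(n-3)(W_{i,j+1}-W_{i,j})\to0$ in probability, and hence in $L^2$.

By \eqref{E:flat} again, the balls about $x_1$ and $x_2$ of probability $j/(n-3)$ have an intersection of probability $\{\varrho+o(1)\}j/(n-3)$, where $\varrho:=\mathrm{vol}\{B_{z_1}(1)\cap B_{z_2}(1)\}/V_d<1$. Lemma~\ref{L:spacing} in the Appendix shows that the conditional expectation of $G_1G_2$ tends to $1$. Thus $\limsup\sup_ye_n\le1$. The reverse Fatou lemma, applied to \eqref{E:cross}, gives $\limsup n^2\E D_1D_2\le1$, as required. \qed

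\subsection{Proofs of Theorems~\ref{T:main} and~\ref{T:clt}}

Let $\kappa<\min(2\beta/d,\lambda)$ and $w\in\mathcal W_L^{(k)}$. The weights cancel the terms with $l\le L$ in Lemma~\ref{L:bias}. The other terms are $O\{(k/n)^{2(L+1)/d}\}$, by Jensen's inequality. Since $\hat H_n^w-H_n^*=\sum_jw_j(\hat H_n^{(j)}-H_n^*)$, Lemma~\ref{L:var} and Minkowski's inequality give
\begin{equation}\label{E:risk}
\E_f(\hat H_n^w-H_n^*)^2=o(1/n)+O\bigl\{(k/n)^{2\kappa}+(k/n)^{4(L+1)/d}\bigr\}.
\end{equation}
This holds for any $\vartheta$, uniformly over $k_0^*\le k\le n^{1-\epsilon}$ and $f\in\cK$. Under the conditions of Theorem~\ref{T:main} we may choose $\kappa$ with $2\kappa(1-\tau)>1$, and \eqref{E:eff} follows. The second conclusion holds because $V$ is bounded on $\cK$. For $\cF$, apply Lemma~\ref{L:classes}(i) with $\lambda$ close to $\alpha/(\alpha+d)$.

For Theorem~\ref{T:clt}, Lemma~\ref{L:var} shows that $\log\xi_{(j),1}+\log f(X_1)\to0$ in $L^2$, uniformly over the support of $w$. As the moments of $\log f(X)$ are bounded, $\hat V_n^w-V(f)\to0$ in probability, uniformly. The result now follows from \eqref{E:eff} and the Berry--Esseen theorem for $H_n^*$. \qed

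\subsection{Densities for the lower bounds}\label{S:test}

We use densities of two types. In each case we check that
\begin{equation}\label{E:ell}
1/\ell(x)\lesssim\log^{A}(e+1/f(x))\qquad\text{whenever }f(x)>0,
\end{equation}
with constants depending only on $d,\alpha,\beta$, and that $\|f\|_\infty$ and $\E\|X\|^\alpha$ are similarly bounded. By Lemma~\ref{L:classes}(ii), we can then fix $A_0$ so that all of these densities belong to $\cF$ when $\theta$ is large.

\emph{Type 1.} Here $f=f_0(1+\upsilon)$, where $|\upsilon|\le1/2$ and $\|\upsilon\|_{C^\beta}$ is bounded in terms of $d$ and $\beta$. The base density $f_0$ is either the $N(0,e^{2u}I)$ density $\phi_u$ with $|u|\le1$, or a fixed smooth positive density $f_*$ that equals a constant $c_*$ on $B_0(3)$ and is proportional to $\phi_0$ outside $B_0(4)$. The derivatives of $\log f_0$ are $O(1+\|x\|)$. Hence $1/\ell(x)\lesssim1+\|x\|\lesssim\log(e+1/f(x))$.

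\emph{Type 2.} Let $\varphi$ now be the density proportional to $\exp\{-1/(1-\|x\|^2)\}$ on $B_0(1)$. For a probability vector $q$, let
\begin{equation}\label{E:bumps}
f(x)=(1-\varpi)\varphi(x)+\varpi\sum_{j=1}^Nq_j\delta^{-d}\varphi\Bigl(\frac{x-x_j}\delta\Bigr).
\end{equation}
We require the balls $B_{x_j}(\delta)$ to be disjoint and to lie in $B_0(\varpi^{-1/\alpha})\setminus B_0(1)$. We also require $\log^{-4-1/\alpha}n\le\delta\le1$, and $\varpi\le n^{-\epsilon'}$ for some fixed $\epsilon'>0$.

Then $\E\|X\|^\alpha\le2$. The $t$th derivatives of $\log\varphi$ are $O\{(1-\|x\|^2)^{-2t}\}$, so for $\varphi$ itself $1/\ell(x)\lesssim(1-\|x\|^2)^{-2}\lesssim\log^2(e+1/\varphi(x))$. On a small bump, $\ell$ is multiplied by $\delta$. But there, for large $n$, we have both $f(x)\le\varphi((x-x_j)/\delta)$ and $\log n\le\log^2(1/f(x))$. Hence \eqref{E:ell} holds for large $n$.

\subsection{Proof of Theorem~\ref{T:k}}

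(i) We take $f=f_*$ and use a shielding argument of a kind familiar in geometric probability \citep{AB}. Let $r:=n^{-1/d}$, and pack order $n$ disjoint balls $B_c(6r)$ into $B_0(3)$. Call the centre $c$ \emph{shielded} if the following hold:
\begin{itemize}
\item $B_c(r)$ contains exactly $k+1$ observations, which we call its cluster;
\item $B_c(4r)\setminus B_c(r)$ contains no observation;
\item every point at distance $5r$ from $c$ is within distance $r$ of at least $k+1$ observations.
\end{itemize}
This event is implied by prescribing the counts in finitely many disjoint sets, each with probability a constant multiple of $1/n$. Its probability is therefore bounded away from zero.

Suppose $c$ is shielded. The $k$ nearest neighbours of a cluster point are the other points of its cluster. An observation at distance $ur\ge4r$ from $c$ has $k$ neighbours within distance $(|u-5|+1)r<(u-1)r$, so none of its $k$ nearest neighbours is in the cluster.

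Condition on the shielded centres, the labels of their clusters and the positions of all other observations. The cluster points are then independent and uniform on their balls. Up to an additive constant, $n(\hat H_n^w-H_n^*)$ is a sum, over the shielded centres, of independent copies of $d\sum_{i\le k+1}\sum_jw_j\log\rho_{(j),i}$, computed from $k+1$ uniform points in $B_0(1)$. This variable is not constant, since dilating the configuration by a factor $t$ adds $d(k+1)\log t$. Its variance is thus positive and continuous on the compact set $\mathcal W_0^{(k)}$. Hence $\Var\{n(\hat H_n^w-H_n^*)\}\gtrsim n$.

(ii) For each of the two exponents, we exhibit two densities whose entropies differ by much more than the expectations of $\hat H_n^w$. Events of probability smaller than every power of $1/n$ may be ignored, by \eqref{E:crude} and Cauchy--Schwarz.

\emph{The exponent $2\beta/d$.} Let $\delta:=c(k/n)^{1/d}$ for a small constant $c$. Put $\upsilon:=\delta^{\beta+1}\partial_1\{\zeta(x)\sin(x_1/\delta)\}$, with $\zeta$ as in the proof of Lemma~\ref{L:bias}, and $f:=f_*(1+\upsilon)$. This density is of Type 1. Also $\int\upsilon=0$, $\|\upsilon\|_\infty\lesssim\delta^\beta$ and $H(f_*)-H(f)\asymp\delta^{2\beta}$.

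Suppose $t:=\{s/(V_dc_*)\}^{1/d}\le1/4$. For $\|x\|>2$, the radius $h_x^{-1}(s)$ is the same under $f$ and $f_*$. For $\|x\|\le2$, it equals $t$ under $f_*$, while under $f$ it is the solution $r=r(x)\asymp t$ of $r^d\{1+A\upsilon(x,r)\}=t^d$. Passing from $f_*$ to $f$ therefore changes $\E\log h_X^{-1}(s)^d$ by
\begin{equation}\label{E:change}
-c_*\int_{B_0(2)}\{1+\upsilon(x)\}\log\{1+A\upsilon(x,r(x))\}\,dx.
\end{equation}
By \eqref{E:div}, $|A\upsilon|\lesssim\delta^{\beta+1}/t$ and $|\partial_rA\upsilon|\lesssim\delta^\beta/t$ at radii of order $t$. Hence $|r-t|\lesssim\delta^{\beta+1}$, and the integrand in \eqref{E:change} is $A\upsilon(x,t)+O(\delta^{2\beta+1}/t)$. The first term integrates to zero, so \eqref{E:change} is $O(\delta^{2\beta+1}s^{-1/d})$. Averaging over $s\sim\mathrm{Beta}(j,n-j)$ for $j\geq\lfloor k/d\rfloor$, we obtain
\[
|\E_f\hat H_n^w-\E_{f_*}\hat H_n^w|\lesssim c\,\delta^{2\beta}.
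\]
For small enough $c$, one of the two biases is therefore at least of order $\delta^{2\beta}$.

\emph{The exponent $\alpha/(\alpha+d)$.} In \eqref{E:bumps}, take $N:=\lfloor c(n/k)^{d/(\alpha+d)}\rfloor$, $q_j:=1/N$ and $\varpi:=Nk/(4dn)\asymp(k/n)^{\alpha/(\alpha+d)}$. Let the $x_j$ be $N$ non-zero points of $4\mathbb Z^d$ nearest the origin. For small $c$, the requirements of Type 2 are met. Let $f$ have $\delta=1/\log n$, and let $f'$ have half this value. Then $H(f)-H(f')=\varpi d\log2$.

Couple the two samples by contracting each small bump about its centre. Outside a negligible event, each small bump contains fewer than $\lfloor k/d\rfloor$ observations and $B_0(1)$ contains more than $k$. The terms of $\hat H_n^w$ belonging to observations in $B_0(1)$ are then unchanged. For every other observation, the distances $\rho_{(j),i}$ with $w_j\neq0$ exceed $1$, and they change by at most $1/\log n$. Thus $|\E_f\hat H_n^w-\E_{f'}\hat H_n^w|=o(\varpi)$, and one of the two biases is at least of order $\varpi$. \qed

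\subsection{Proof of Theorem~\ref{T:lower}}

(i) Let $\delta:=n^{-2/(4\beta+d)}$ and $N:=\lfloor1/\delta\rfloor^d$. Choose disjoint cubes $x_j+\delta(0,1)^d\subseteq(0,1)^d$ for $j\le N$. Fix a smooth $\psi\neq0$, supported in $(0,1)^d$, with $|\psi|\le1/2$. The functions
\[
\psi_j(x):=\delta^\beta\Bigl\{\psi\Bigl(\frac{x-x_j}\delta\Bigr)-\psi\Bigl(\frac{-x-x_j}\delta\Bigr)\Bigr\}
\]
are odd and have disjoint supports. For $|u|\le n^{-1/4}$, $\iota\in\{0,1\}$ and $\varepsilon\in\{-1,1\}^N$, put $\upsilon_\varepsilon:=\sum_j\varepsilon_j\psi_j$ and $f:=\phi_u(1+\iota\upsilon_\varepsilon)$. These are densities of Type 1, and $V(f)\to d/2$ uniformly.

By oddness, $\|X\|$ has the same law under $f$ as under $\phi_u$. Hence
\[
H(f)=H(\phi_0)+du-\iota K(u),\qquad K(u):=\int\phi_u\{(1+\upsilon_\varepsilon)\log(1+\upsilon_\varepsilon)-\upsilon_\varepsilon\}.
\]
By symmetry, $K(u)$ does not depend on $\varepsilon$. The expression in braces is non-negative and supported in $[-1,1]^d$, so $K(u)=K\{1+o(1)\}$, where $K:=K(0)\asymp\delta^{2\beta}$. Since $\beta\le d/4$, we have $K^2\gtrsim1/n$.

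Give $u$, $\iota$ and $\varepsilon$ independent priors. Let $\iota$ and $\varepsilon$ be uniform, and let $n^{1/4}u$ have density $\cos^2(\pi t/2)$ on $[-1,1]$. The likelihood is a function of $u$ times a function of $(\iota,\varepsilon)$, so $u$ and $\iota$ are independent given the data $\mathbf X$. The Bayes risk for estimating $du-\iota K$ is therefore
\[
d^2\,\E\Var(u\mid\mathbf X)+K^2\,\E\Var(\iota\mid\mathbf X).
\]

The first term depends only on the $\|X_i\|$. It is the Bayes risk in the model $\{\phi_u\}$, whose Fisher information is $2d$. By the van Trees inequality \citep{GL}, it is at least
\begin{equation}\label{E:vt}
\frac{d^2}{2dn+\pi^2n^{1/2}}=\frac d{2n}\{1+o(1)\}.
\end{equation}

For the second term, let $Q:=2^{-N}\sum_\varepsilon\prod_i\{1+\upsilon_\varepsilon(X_i)\}$, and let $\E_0$ denote expectation given $\iota=0$. Then $\E_0Q=1$, and Cauchy--Schwarz gives
\[
\E\Var(\iota\mid\mathbf X)=\frac12\E_0\frac Q{1+Q}\ge\frac1{2(1+\E_0Q^2)}.
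\]
With $b_j:=\int\phi_u\psi_j^2\lesssim\delta^{2\beta+d}$,
\[
\E_0(Q^2\mid u)=2^{-N}\sum_\varepsilon\Bigl(1+\sum_j\varepsilon_jb_j\Bigr)^n\le\exp\Bigl(\frac{n^2}2\sum_jb_j^2\Bigr)=\exp\{O(n^2\delta^{4\beta+d})\}=O(1).
\]
So the second term is at least $cK^2$ for some $c>0$.

Replacing $K$ by $K(u)$ changes the target by $o(K)$. As $K^2\gtrsim1/n$, the Bayes risk for $H(f)$ is at least $d/(2n)+cK^2/2$ for large $n$. Hence $\mathcal E_n\gtrsim K^2$.

(ii) We use the following case of \citet[Theorem~1]{WY}. For large $N$, the minimax mean squared error for the entropy $H(q)$ of a distribution $q$ on $N$ symbols, given $n':=\lceil N/\log N\rceil$ observations, is at least a universal constant $c_0>0$.

In \eqref{E:bumps}, take
\[
\varpi:=n^{-\alpha/(\alpha+d)}\log n,\qquad N:=\lceil n\varpi\log^2n\rceil,\qquad\delta:=\log^{-4-1/\alpha}n.
\]
Then $(\varpi^{-1/\alpha}/\delta)^d=n^{d/(\alpha+d)}\log^{4d}n\gg N$, so the balls can be placed as required. Also $H(f)=\varpi H(q)+c_n$, where $c_n$ does not depend on $q$.

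For large $n$ we have $n'\ge2n\varpi$. From $n'$ observations of $q$ we can therefore simulate $n$ observations of $f$, except on an event of probability at most $e^{-n\varpi/3}$. Given $\tilde H_n$, estimate $H(q)$ by $(\tilde H_n-c_n)/\varpi$, or by zero on the exceptional event. Randomisation does not help under squared error loss, so
\[
c_0\le\varpi^{-2}\sup_{f\in\cF}\E_f\{\tilde H_n-H(f)\}^2+e^{-n\varpi/3}\log^2N.
\]
When $\alpha\le d$ we have $n\varpi^2\to\infty$. Since $V$ is bounded on $\cF$, it follows that $\mathcal E_n\gtrsim\varpi^2$.

In both (i) and (ii), $\liminf n\mathcal E_n>0$. Together with Theorem~\ref{T:main}, this proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{T:rate}}

The lower bound follows from Theorem~\ref{T:lower} and from \eqref{E:vt}, which applies to the model $\{\phi_u\}$ for all $\alpha$ and $\beta$. The assertion about $\hat H_n^w$ follows from \eqref{E:risk} and Lemma~\ref{L:classes}(i). It gives the upper bound when $\beta\ge d/4$.

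Suppose then that $\beta<d/4$, and fix $\kappa\in(0,\varsigma)$ and a small $\epsilon>0$. Partition $\R^d$ into cubes $Q$ of side $\delta:=n^{-\epsilon}$. Let $P_Q$ and $\hat P_Q$ be the true and empirical probabilities of $Q$. Let $g_Q$ be the conditional density on $Q$, rescaled to the unit cube. Then
\[
H(f)=\sum_QP_Q\{H(g_Q)+\log(\delta^d/P_Q)\}.
\]
Let $\check H_Q$ be the estimator of Lemma~\ref{L:cube} in the Appendix, applied to the rescaled observations in $Q$, and set
\[
\tilde H_n:=\sum_{Q:\hat P_Q>0}\hat P_Q\{\check H_Q+\log(\delta^d/\hat P_Q)\}.
\]
Since $\kappa<\alpha/(\alpha+d)$, H\"older's inequality gives, with $x_Q$ the centre of $Q$,
\[
\sum_QP_Q^{1-\kappa}\le\Bigl\{\sum_QP_Q(1+\|x_Q\|)^\alpha\Bigr\}^{1-\kappa}\Bigl\{\sum_Q(1+\|x_Q\|)^{-\alpha(1-\kappa)/\kappa}\Bigr\}^\kappa\lesssim n^{\epsilon d}.
\]

A cube with $P_Q\ge1/n$ contains a point where $f\ge1/n$. For large $n$ it therefore lies in a regular ball, by Lemma~\ref{L:classes}(i), and Lemma~\ref{L:cube} applies to $g_Q$. Conditioning on $\hat P_Q$, we see that the error in the term for $Q$ has $L^2$ norm at most a constant times
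\[
\bigl\|\hat P_Q(1+n\hat P_Q)^{-\kappa}\bigr\|_{L^2}+\|\hat P_Q-P_Q\|_{L^2}\log n\lesssim n^{-\kappa}P_Q^{1-\kappa}\log n.
\]

The remaining cubes have total probability $q\le n^{-\kappa}\sum_QP_Q^{1-\kappa}$. Their contribution to $\tilde H_n$ has $L^2$ norm $O\{(q+1/n)\log n\}$. Their contribution to $H(f)$ is $O(q^{1-\epsilon})$, by H\"older's inequality. Summing, the root mean squared error is $O(n^{-\kappa+(d+1)\epsilon})$. Letting $\kappa\nearrow\varsigma$ and $\epsilon\searrow0$ completes the proof. \qed

\appendix
\section{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{L:classes}]
(i) Let $\bar a:=a(f(x)/2)$, $r:=(16d^{1/2}\bar a)^{-1/(\beta\wedge1)}$ and $B:=B_x(r)$. By \eqref{E:F} and Taylor's theorem, for $y\in B$,
\[
|f(y)-f(x)|\le(e+1)\bar af(x)r^{\beta\wedge1}\le f(x)/4.
\]
Hence $\sup_Bf\le2f_B$, and each $y\in B$ has $a(f(y))\le\bar a$ and $r_a(y)\ge2r$. Applying \eqref{E:F} at each such $y$ bounds $[f]_B$ and $\sup_B\|f^{(t)}\|$, $1\le t\le m$, by $2\bar af_B$. As $2\bar ar^{\beta\wedge1}\le1$, the ball $B$ is regular.

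It follows that $p^{-\lambda}\lesssim f^{-\lambda'}$ for any $\lambda'\in(\lambda,\alpha/(\alpha+d))$. By H\"older's inequality,
\[
\int f^{1-\lambda'}\le(1+\nu)^{1-\lambda'}\Bigl\{\int(1+\|x\|^\alpha)^{-(1-\lambda')/\lambda'}dx\Bigr\}^{\lambda'}<\infty.
\]

(ii) The hypothesis gives $r_a(x)<\ell(x)$. Regularity of $B_x(\ell(x))$ then bounds both expressions in \eqref{E:F} by $\ell(x)^{-\beta}$.
\end{proof}

\begin{lemma}\label{L:spacing}
Take $N$ independent copies of a pair $(S_1,S_2)$ with uniform marginals, whose joint law may depend on $N$. Let $W_{i,1}\le\cdots\le W_{i,N}$ be the ordered $i$th coordinates, and let $\Delta_i:=N(W_{i,j+1}-W_{i,j})$. Suppose that $j\to\infty$, $j/N\to0$ and $(N/j)\,\Pp(S_1\le j/N,S_2\le j/N)\to\varrho<1$. Then $\E\Delta_1\Delta_2\to1$.
\end{lemma}

\begin{proof}
Let $N_i(u)$ be the number of $i$th coordinates not exceeding $(j+uj^{1/2})/N$. Then $\Delta_i=j^{1/2}\int\ind\{N_i(u)=j\}\,du$. Let $\Delta_i^K$ be the same integral restricted to $|u|\le K$. The fourth moment of $\Delta_i$ is bounded, and $\limsup\Pp(\Delta_i\ne\Delta_i^K)\lesssim K^{-2}$ by Chebyshev's inequality. It therefore suffices to show that $\lim_{K\to\infty}\lim_{N\to\infty}\E\Delta_1^K\Delta_2^K=1$. Now
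\[
\E\Delta_1^K\Delta_2^K=\int_{[-K,K]^2}j\,\Pp\{N_1(u_1)=N_2(u_2)=j\}\,du.
\]
The pair $(N_1(u_1),N_2(u_2))$ is a sum of $N$ independent vectors in $\{0,1\}^2$. Let $\pi_{ab}$ be their cell probabilities and $\psi$ their characteristic function. Because the marginals are uniform, $N\pi_{11}/j\to\varrho$, both $N\pi_{10}/j$ and $N\pi_{01}/j$ tend to $1-\varrho$, and $\pi_{00}\to1$. These limits are uniform over $u\in[-K,K]^2$. Also
\[
|\psi(t)|^2\le1-2\pi_{00}\pi_{10}(1-\cos t_1)-2\pi_{00}\pi_{01}(1-\cos t_2).
\]
Hence $|\psi(t/j^{1/2})|^N\le e^{-c\|t\|^2}$ on $[-\pi j^{1/2},\pi j^{1/2}]^2$, for some $c>0$ and all large $N$.

By the Lindeberg theorem, the vector with entries $\{N_i(u_i)-j\}/j^{1/2}$ converges in law to $N_2(u,\Sigma)$, where $\Sigma$ has unit diagonal and correlation $\varrho$. Fourier inversion and dominated convergence now show that the integrand above converges boundedly to the $N_2(0,\Sigma)$ density at $u$. The integral of this density over $[-K,K]^2$ tends to $1$.
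\end{proof}

The last lemma follows the third-order expansion of \citet{BM} and the treatment of cubic functionals by \citet{KP} and \citet{TLRV}. We give a proof for general $d$.

\begin{lemma}\label{L:cube}
Let $\beta<d/4$ and $0<\kappa<4\beta/(4\beta+d)$. Let $\mathcal H$ be the set of densities $g\geq1/2$ on the unit cube with $\|g\|_{C^\beta}\le2$. For every $N\ge0$ there is an estimator $\check H\in[-\log2,0]$, based on $N$ observations, with $\sup_{g\in\mathcal H}\E\{\check H-H(g)\}^2\lesssim(1+N)^{-2\kappa}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Since $H(g)\in[-\log2,0]$, we may project onto this interval at the end. Split the sample into four parts of size $M:=\lfloor N/4\rfloor$. Let $\Pi_j$ be the orthogonal projection onto piecewise polynomials of degree at most $m$ on the dyadic cubes of side $2^{-j}$. Its kernel is $O(2^{jd})$ and vanishes unless both arguments lie in the same cube. Also $\|u-\Pi_ju\|_\infty\lesssim2^{-j\beta}\|u\|_{C^\beta}$.

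Use the first part to form the projection density estimator with $2^j\asymp M^{1/(2\beta+d)}$. Let $\hat g$ be a measurably chosen element of $\mathcal H$ whose $L^8$ distance from this estimator is within $1/M$ of the minimum. By Rosenthal's inequality, $\E\int|\hat g-g|^8\lesssim M^{-8\beta/(2\beta+d)}$. A Taylor expansion about $\hat g$ gives
\[
-g\log g=\sum_{i=0}^3a_ig^i+O(|g-\hat g|^4),
\]
where the $a_i$ are smooth functions of $\hat g$, so that $\|a_i\|_{C^\beta}\lesssim1$. The integrated remainder is $O(M^{-\kappa})$ in $L^2$.

It thus suffices to estimate $\int ag_1g_2g_3$, for known $a$ with $\|a\|_{C^\beta}\lesssim1$, from independent samples of size $M$ from $g_1,g_2,g_3\in\mathcal H$. Lower powers of $g$ are covered by taking some of the $g_i$ to be uniform. Let
\[
I:=\Bigl\lfloor\frac{\log_2M}d\Bigr\rfloor,\qquad J:=\Bigl\lfloor\frac{2\log_2M}{4\beta+d}\Bigr\rfloor,\qquad\text{so that }I\le J\le2I+1.
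\]
Replacing each $g_i$ by $\Pi_Jg_i$ changes the integral by $O(2^{-2J\beta})$. Indeed, by orthogonality, a linear error term such as $\int ag_2g_3(g_1-\Pi_Jg_1)$ equals $\int\{ag_2g_3-\Pi_J(ag_2g_3)\}(g_1-\Pi_Jg_1)$.

Put $D_I:=\Pi_I$, and $D_j:=\Pi_j-\Pi_{j-1}$ for $I<j\le J$. We are left with $O(\log^3M)$ terms of the form $\int a\prod_{i=1}^3D_{j_i}g_i$. Consider one of them, labelled so that $j_1\le j_2\le j_3$.

If $j_1+j_2>I+J$, then $j_1>I$. The term is then $O(2^{-3\beta(I+J)/2})=O(2^{-2J\beta})$, and we estimate it by zero.

Otherwise we use the unbiased three-sample $U$-statistic with kernel
\[
K(x_1,x_2,x_3):=\int a(u)\prod_{i=1}^3D_{j_i}(u,x_i)\,du.
\]
This kernel is $O(2^{(j_1+j_2)d})$, and it vanishes unless $\|x_i-x_3\|\lesssim2^{-j_i}$ for $i=1,2$. Its conditional expectations given one, two and three arguments therefore have second moments $O(1)$, $O(2^{j_2d})$ and $O(2^{(j_1+j_2)d})$ respectively. By the Hoeffding decomposition, the variance of the $U$-statistic is at most a constant times
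\[
M^{-1}+2^{Jd}M^{-2}+2^{(I+J)d}M^{-3}\lesssim M^{-8\beta/(4\beta+d)}.
\]
Since $2^{-2J\beta}\asymp M^{-4\beta/(4\beta+d)}$, the total root mean squared error is $O(M^{-4\beta/(4\beta+d)}\log^3M)=O(M^{-\kappa})$.
\end{proof}

\end{document}
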